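\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathpazo,hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cris}{\mathrm{cris}}

\title[Polarizations and auto-duality of intermediate Jacobians]{Polarizations, crystalline cohomology, and auto-duality of intermediate Jacobians in positive characteristic}
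\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Casalaina-Martin and Vial attached to a rationally chain connected threefold in characteristic $p>0$ a canonical symmetric isogeny from its intermediate Jacobian, in the sense of Murre, to the dual abelian variety. We prove that this isogeny is always a polarization, bound its kernel, and express its degree through crystalline cohomology. For stably rational threefolds the polarization is principal. In general it is not. In every positive characteristic, every product of ordinary Jacobians, with the theta divisors multiplied by arbitrary powers of $p$, comes from a unirational threefold. There is also a unirational threefold whose intermediate Jacobian is not isomorphic to its dual. This answers a question of Benoist and Wittenberg negatively, and corrects the assertion that the canonical isogeny is purely inseparable.
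\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The subject of this paper is the polarization of the intermediate Jacobian of a threefold in positive characteristic. For a rationally connected complex threefold $X$, the cup product on $H^3(X,\ZZ)$ modulo torsion is unimodular and satisfies the Hodge--Riemann relations. It therefore defines a principal polarization on $J^3(X)$. The obstruction to rationality of Clemens and Griffiths \cite{CG} depends on this structure.

Over a perfect field $K$ of characteristic $p>0$, the role of $J^3(X)$ is played by Murre's algebraic representative $\Ab^2_{X/K}$ for codimension-$2$ cycles \cite{Murre,Kahn,ACMV17}. Benoist and Wittenberg showed that the cup product defines a principal polarization on it when $X$ is geometrically rational \cite[Cor.~2.8]{BW}. They asked whether this remains true whenever $\CH_0(X)_\QQ$ is trivial, for instance when $X$ is geometrically rationally chain connected (\cite[\S 2.3]{BW}; see also \cite[Question~13.4]{ACMV}).

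For such threefolds, Achter, Casalaina-Martin and Vial \cite[Thm.~1]{ACMV} obtained from the cup product a canonical symmetric isogeny
\[
\Theta_X:\Ab^2_{X/K}\longrightarrow\widehat{\Ab}{}^2_{X/K}.
\]
Their theorem states that $\Theta_X$ is purely inseparable, and that it is an isomorphism if $X$ is geometrically stably rational. They proved that it is a polarization if $X$ lifts to a rationally connected threefold in characteristic $0$ \cite[Cor.~13.3]{ACMV}. They also conjectured that it is a principal polarization whenever the diagonal has a strict integral decomposition \cite[Conj.~5.1]{ACMV}.

Our first result removes the lifting hypothesis and controls the kernel. Following \cite{ACMV}, we say that $N\Delta_X$ has a \emph{decomposition of type $(2,2)$} if it is rationally equivalent to a cycle supported on $(D\times X)\cup(X\times D)$ for some divisor $D$. This holds, for example, if $N$ is the degree of a dominant rational map $\PP^1\times S\dashrightarrow X$ with $S$ a surface.

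\begin{teoalpha}[Polarization of the algebraic representative]\label{T:1}
Let $X$ be a smooth projective geometrically rationally chain connected threefold over a perfect field $K$ of characteristic $p>0$. Let $M_X$ be $H^3_\cris(X_{\bar K})$ modulo torsion, with its Frobenius $F$.
\begin{enumerate}
\item The isogeny $\Theta_X$ is a polarization.
\item If $N>0$ and $N\Delta_{X_{\bar K}}$ has a decomposition of type $(2,2)$, then $\ker\Theta_X$ is killed by the largest power of $p$ dividing $N$. In particular, $\Theta_X$ is a principal polarization if $X_{\bar K}$ is stably rational, or if $p\ne2$ and $X_{\bar K}$ is birational to a conic bundle.
\item The Dieudonn\'e module of $\Ab^2_{X_{\bar K}/\bar K}$ is canonically a sublattice of $M_X$. If $\delta$ is its colength, then
\[
\deg\Theta_X=p^{2\delta}\qquad\text{and}\qquad\delta\ge\operatorname{rank}(F\mid M_X/pM_X).
\]
\item If $H^3(X,\OO_X)=0$, then $\Theta_X$ is the pull-back, under a purely inseparable isogeny, of the polarization of a canonical principally polarized abelian variety over $K$ with Dieudonn\'e module $(M_X,F/p)$.
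\end{enumerate}
\end{teoalpha}

The four parts are proven in Theorem~\ref{T:pos}, Proposition~\ref{P:ker}, Theorem~\ref{T:cris} and Theorem~\ref{T:pg}. Parts (1) and (2) establish \cite[Conj.~5.1]{ACMV} for all geometrically rationally chain connected threefolds. Part (3) shows that $\Theta_X$ is not principal for certain Fermat threefolds (Example~\ref{E:Fermat}), so the question of Benoist and Wittenberg has a negative answer.

In those examples the kernel is infinitesimal. One may ask whether anything constrains it in general, beyond being self-dual of $p$-power order. In the ordinary case nothing does:

\begin{teoalpha}[Realization of polarizations]\label{T:2}
Let $k$ be an uncountable algebraically closed field of characteristic $p>0$. Let $C_1,\dots,C_r$ be ordinary smooth projective connected curves over $k$, with principally polarized Jacobians $(J_{C_i},\theta_{C_i})$, and let $n_1,\dots,n_r\ge0$. There is a smooth projective unirational threefold $X$ over $k$ with
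\[
(\Ab^2_{X/k},\Theta_X)\cong\prod_{i=1}^r\,(J_{C_i},\,p^{n_i}\theta_{C_i}).
\]
Consequently, the kernels of $\Theta_X$ for rationally chain connected threefolds with $\Ab^2_{X/k}$ ordinary are exactly the group schemes $G\times G^D$, where $G$ is a finite abelian $p$-group and $G^D$ is its Cartier dual.
\end{teoalpha}

The abelian varieties in Theorem~\ref{T:2} are still abstractly self-dual. This too can fail:

\begin{teoalpha}[Failure of auto-duality]\label{T:3}
Over every uncountable algebraically closed field $k$ of characteristic $p>0$ there is a smooth projective unirational threefold $X$ such that $\Ab^2_{X/k}$ is an ordinary abelian surface admitting no purely inseparable isogeny to its dual. In particular, $\Ab^2_{X/k}$ is not isomorphic to its dual.
\end{teoalpha}

Theorems~\ref{T:2} and~\ref{T:3} are proven in \S\ref{S:proofs}. They show that the words ``purely inseparable'' in \cite[Thm.~1(1)]{ACMV} must be replaced by ``of $p$-power degree''. The proof given there \cite[Thm.~12.12(2)]{ACMV} uses, at the prime $p$, a duality \cite[(A.2)]{ACMV} between the Tate modules $T_pA$ and $T_p\widehat A$. However, $T_p\widehat A$ is dual to the multiplicative part of $A[p^\infty]$, and not to its \'etale part.

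Our examples are built from inseparable cyclic covers $z^p=f$, as used by Koll\'ar \cite{Kol95}. Pulling back along such a cover multiplies $\Theta$ by $p$, so the task is to determine the kernel of the pull-back on algebraic representatives. We control its multiplicative part by a Lefschetz theorem in flat cohomology. We control its \'etale part by specializing $f$, in the spirit of \cite{Voisin}, to a non-normal cover on which torsion cycles are detected by a divisor. Two-dimensional precedents are the non-unimodular N\'eron--Severi lattices of supersingular K3 surfaces \cite{Artin} and the class groups of generic Zariski surfaces \cite{BL}.

Three points are not settled here. Our proof of positivity requires $X$ to be uniruled. We do not decide whether $\Theta_X$ is principal whenever $H^3(X,\OO_X)=0$. We also do not classify the kernels in the non-ordinary case.

\subsection*{Outline}
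Part~\ref{Part1} constructs $\Theta_X$, without using the duality mentioned above, and proves Theorem~\ref{T:1}. Part~\ref{Part2} studies inseparable covers and proves Theorems~\ref{T:2} and~\ref{T:3}.

\subsection*{Conventions}
We work over an algebraically closed field $k$ of characteristic $p>0$. The objects of Theorem~\ref{T:1} are canonical, so they descend to a perfect field of definition. We write $W=W(k)$ and let $\ell\neq p$ be a prime. A \emph{threefold} is smooth, projective and connected. The subscript $\tau$ denotes the quotient by torsion. Line bundles are written additively.

For an abelian variety $A$ we put $\DD(A)=H^1_\cris(\widehat A/W)$. This is covariant in $A$, and $\DD(J_T)=H^1_\cris(T/W)$ for a curve $T$. It splits into \'etale, local-local and multiplicative parts, as $A[p^\infty]$ does. The \'etale part is spanned by $T_pA=\DD(A)^{F=p}$, and the multiplicative part by $T^\mu_pA:=\DD(A)^{F=1}$.

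\part{The canonical polarization}\label{Part1}

\section{Preliminaries on algebraic representatives}

Throughout Part~\ref{Part1}, $X$ is a threefold with $\CH_0(X_\Omega)_\QQ=\QQ$ for every algebraically closed field $\Omega\supseteq k$. Then $H^1(X,\QQ_\ell)=0$. Rationally chain connected threefolds satisfy this hypothesis and are uniruled \cite[IV.3.3, IV.3.13]{Kol96}.

Let $\A^2(X)\subseteq\CH^2(X)$ be the group of algebraically trivial classes. A homomorphism from $\A^2(X)$ to the points of an abelian variety is \emph{regular} if it turns families of classes over smooth varieties into morphisms. The algebraic representative $\phi_X:\A^2(X)\to A_X(k)$, where $A_X=\Ab^2_{X/k}$, is the initial regular homomorphism. By \cite[Prop.~2.3]{BW}, which rests on \cite{BS}, the map $\phi_X$ is bijective, and Bloch's map gives an isomorphism
\begin{equation}\label{E:bloch}
T_\ell A_X\cong H^3(X,\ZZ_\ell(2))_\tau
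\end{equation}
compatible with correspondences. We identify $\A^2(X)$ with $A_X(k)$.

By a \emph{family} we mean a pair $(T,Z)$, where $T$ is a smooth projective curve, possibly disconnected, and $Z\in\CH^2(T\times X)$. The maps $Z_*$ and $Z^*$ induce homomorphisms
\[
\psi_Z:J_T\to A_X,\qquad\rho_Z:A_X\to J_T.
\]

\begin{lem}\label{L:smooth}
There is a family for which $\Lie\psi_Z$ is surjective.
\end{lem}

\begin{proof}
Let $\mathfrak h\subseteq\Lie A_X$ be the sum of the images of all the maps $\Lie\psi_Z$. Taking disjoint unions, we see that $\mathfrak h$ is the image for a single family, so it is a restricted Lie subalgebra. Let $a:A_X\to A'$ be the quotient by the corresponding subgroup of height one, so that $\ker\Lie a=\mathfrak h$.

Consider the morphism $V\to A'$ defined by a family of classes over a smooth variety $V$. Its differential vanishes on every smooth curve in $V$, as one sees by extending the cycle over the compactified curve. So its differential is zero, and it factors through the relative Frobenius $\mathrm{Fr}:A''\to A'$, where $A''^{(p)}=A'$. Thus $\mathrm{Fr}^{-1}\circ a\circ\phi_X$ is regular. By universality $a$ factors through $\mathrm{Fr}$. Hence $\Lie a=0$ and $\mathfrak h=\Lie A_X$.
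\end{proof}

For such a family, $\DD(\psi_Z)$ is surjective on connected parts, since it is surjective modulo $V$.

\begin{pro}[{cf.\ \cite[Thm.~1]{ACMV}}]\label{P:theta}
There is a unique symmetric isogeny $\Theta_X:A_X\to\widehat A_X$ such that
\begin{equation}\label{E:theta}
\widehat\psi_Z\circ\Theta_X=-\theta_T\circ\rho_Z
\end{equation}
for every family. Under \eqref{E:bloch} its Weil pairing is the cup product, up to a universal sign. Its degree is a power of $p$.
\end{pro}

\begin{proof}
Take a family as in Lemma~\ref{L:smooth}. The homomorphism $\theta_T\rho_Z\psi_Z$ comes from the symmetric correspondence ${}^tZ\circ Z$. So it is symmetric, and it vanishes on $\ker\psi_Z$. There is therefore a unique symmetric $\Theta_X\in\Hom(A_X,\widehat A_X)_\QQ$ satisfying \eqref{E:theta} for this family. The identity
\begin{equation}\label{E:adj}
\langle Z^*Z_*x,y\rangle_T=\langle Z_*x,Z_*y\rangle_X
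\end{equation}
identifies its Weil pairing with the cup product. Hence $\Theta_X$ does not depend on the family, and \eqref{E:theta} holds for all families, by taking disjoint unions. By Poincar\'e duality, $\Theta_X$ is an isomorphism on $T_\ell$ for all $\ell\ne p$.

It remains to see that $\DD(\Theta_X)$ is integral. Dualizing \eqref{E:theta} shows that $\Theta_X\psi_Z$ is a homomorphism, so $\DD(\Theta_X)$ is integral on the connected part. By symmetry, its \'etale part is dual to its multiplicative part, and is therefore integral too.
\end{proof}

The description of the Weil pairing shows that $\Theta_X$ is the isogeny of \cite{ACMV}. It also shows that for a generically finite morphism $g:X\to Y$ of such threefolds, the pull-back of $\Theta_X$ along $g^*:A_Y\to A_X$ is $(\deg g)\,\Theta_Y$.

\section{Positivity and the kernel of the canonical isogeny}

\subsection{A Hodge index inequality}
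We use the Hodge index theorem for surfaces in the following form. If $T$ and $C$ are smooth projective curves, a divisor class on $T\times C$ lying in $H^1(T)\otimes H^1(C)$ has nonpositive square. Cohomology in this section has $\QQ_\ell$-coefficients, and we omit Tate twists.

\begin{pro}\label{P:index}
Assume that $X$ is uniruled. If $(T,Z)$ is a family and the class of $Z$ lies in $H^1(T)\otimes H^3(X)$, then $\deg(Z^2)\ge0$.
\end{pro}

\begin{proof}
Choose a dominant rational map $\PP^1\times S\dashrightarrow X$, with $S$ a smooth projective surface. By resolution of indeterminacies in dimension $3$ \cite[Prop.~2.11]{BW}, it becomes a morphism $f:Y\to X$ after a sequence of blow-ups $Y\to\PP^1\times S$ with smooth centers. Let $\pi:Y\to S$ be the projection. We use the same letters after taking products with $T$.

We first claim that if $\eta\in H^1(T)\otimes H^3(Y)$ is a rational algebraic class with $\pi_*\eta=0$, then $\eta^2\ge0$. Blowing up a point does not change $H^3$. For the blow-up $\sigma$ of a curve $C$, the blow-up formula gives
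\[
\eta^2=(\sigma_*\eta)^2-d^2\ge(\sigma_*\eta)^2 .
\]
Here $d\in H^1(T)\otimes H^1(C)$ is the algebraic class obtained by restricting $\eta$ to the exceptional divisor and pushing forward to $C$. So we may assume $Y=\PP^1\times S$. Then $\pi_*\eta=0$ means that $\eta$ is pulled back from $T\times S$, which has dimension $3$. Thus $\eta^2=0$, and the claim follows.

Let $\xi=f^*[Z]$ and $H=f^*H_X$, with $H_X$ very ample. Let $m>0$ be the degree of $H$ on a general fiber of $\pi$, and put $D=\frac1m\pi^*\pi_*\xi$. This is a divisor class in $H^1(T)\otimes H^1(Y)$, and $\pi_*(\xi-DH)=0$. By the claim,
\[
0\le\xi^2-2\,\xi DH+D^2H^2 .
\]
Now $\xi DH=[Z]\cdot H_X\cdot f_*D=0$, because $H^1(X)=0$. Moreover $D^2H^2\le0$: the class $H^2$ is represented by an effective $1$-cycle, and the Hodge index theorem applies to the normalization of each component. Therefore $(\deg f)\deg(Z^2)=\xi^2\ge0$.
\end{proof}

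\begin{teo}[Positivity]\label{T:pos}
If $X$ is uniruled, then $\Theta_X$ is a polarization.
\end{teo}

\begin{proof}
Let $L$ be a line bundle inducing $\Theta_X$. It is nondegenerate, so it is ample as soon as it is nef. Let $T\to A_X$ be a morphism from a smooth projective connected curve, inducing $w:J_T\to A_X$.

By Poincar\'e reducibility, a positive multiple $mw$ factors through the surjection of Lemma~\ref{L:smooth}. Homomorphisms between Jacobians come from divisorial correspondences of K\"unneth type $(1,1)$. So $mw=\psi_Z$ for a family $(T,Z)$ with class in $H^1(T)\otimes H^3(X)$. By \eqref{E:theta} and the Lefschetz trace formula,
\[
2m^2\deg(L|_T)=\Tr(\theta_T^{-1}\widehat\psi_Z\Theta_X\psi_Z)=-\Tr(Z^*Z_*\mid H^1(T))=\deg(Z^2).
\]
This is nonnegative by Proposition~\ref{P:index}.
\end{proof}

\subsection{Decomposition of the diagonal and the kernel}

\begin{pro}\label{P:ker}
If $N>0$ and $N\Delta_X$ has a decomposition of type $(2,2)$, then $\ker\Theta_X$ is killed by the largest power of $p$ dividing $N$.
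\end{pro}

\begin{proof}
By resolution of singularities for surfaces (see \cite[Lem.~3.1]{ACMV}), $N\Delta_X$ is a sum of correspondences $(j\times1)_*Z$ and of transposes of such. Here $j:S\to X$ is a morphism from a smooth projective surface, and $Z\in\CH^2(S\times X)$.

Let $a:\Alb_S\to A_X$ and $b:(\Pic^0_S)_{\rm red}\to A_X$ be induced by $Z_*$ and $j_*$. Their sources are dual abelian varieties. By Proposition~\ref{P:theta}, $\widehat a\,\Theta_X$ and $\widehat b\,\Theta_X$ act on $H^3(X)$ as $\pm Z^*$ and $\pm j^*$. So $(j\times1)_*Z$ and its transpose act on $A_X$ as $\pm a\widehat b\,\Theta_X$ and $\pm b\widehat a\,\Theta_X$. Summing, we get $N=\Xi\circ\Theta_X$ for some homomorphism $\Xi:\widehat A_X\to A_X$. Since $\deg\Theta_X$ is a power of $p$, the result follows.
\end{proof}

\begin{rem}[Values of $N$]
If $X$ is stably rational, one may take $N=1$. In the proof of Proposition~\ref{P:index}, the diagonal of $\PP^1\times S$ has a decomposition of type $(2,2)$, and hence so does that of $Y$. Pushing forward, one may take $N=\deg f$. For a conic bundle this gives $N=2$.
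\end{rem}

\section{Crystalline cohomology and the algebraic representative}

Put $M_X=H^3_\cris(X/W)_\tau$. The cup product on $M_X$ is perfect, and $M_X$ has rank $b_3(X)=2\dim A_X$ by \cite{KM}. We also use the groups
\[
H^j(X,\ZZ_p(i))=\varprojlim H^{j-i}_{\text{\'et}}(X,W_n\Omega^i_{\log}).
\]
They map to crystalline cohomology with torsion kernel, compatibly with the action of correspondences \cite{IR,Gros,GS}. We write $\Lambda_X=H^3(X,\ZZ_p(1))_\tau\subseteq M_X$.

The $p$-adic Bloch map of Gros and Suwa \cite{GS} is a homomorphism
\begin{equation}\label{E:pbloch}
T_pA_X\longrightarrow H^3(X,\ZZ_p(2))_\tau .
\end{equation}
It is compatible with correspondences, and its analogue for a curve is the Kummer isomorphism. Under our hypothesis on $X$ it is bijective \cite[Prop.~7.14]{ACMV}.

\begin{teo}[The Dieudonn\'e module]\label{T:cris}
There is a unique $W$-linear map $\iota:\DD(A_X)\to M_X$ with $\iota\circ\DD(\psi_Z)=Z_*$ for all families. It is injective, its cokernel has finite length $\delta$, and
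\[
F\iota=p\,\iota F,\qquad\iota(T_p^\mu A_X)\subseteq\Lambda_X,\qquad\deg\Theta_X=p^{2\delta}.
\]
Moreover, $\delta\ge\operatorname{rank}(F\mid M_X/pM_X)$.
\end{teo}

\begin{proof}
Take a family as in Lemma~\ref{L:smooth}. By \eqref{E:theta} and the crystalline form of \eqref{E:adj}, the pull-back of the cup product under $Z_*:H^1_\cris(T/W)\to M_X$ is, up to sign, the pull-back under $\DD(\psi_Z)$ of the pairing defined by $\Theta_X$. This pairing has rank $2\dim A_X=\operatorname{rank}M_X$. So, after inverting $p$, the map $Z_*$ is surjective and has the same kernel as $\DD(\psi_Z)$.

This defines an isomorphism $\iota:\DD(A_X)_\QQ\to(M_X)_\QQ$ respecting the pairings up to sign, with $F\iota=p\,\iota F$. It is independent of the family, again by taking disjoint unions.

Since $\DD(\psi_Z)$ is surjective on connected parts, $\iota$ is integral on the connected part, and $\iota(T^\mu_pA_X)=Z_*H^1(T,\ZZ_p)\subseteq\Lambda_X$. On $T_pA_X$ the map $\iota$ agrees up to sign with \eqref{E:pbloch}, because the two agree on the image of $T_pJ_T$, which has finite index. So $\iota$ is integral.

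We now have lattices $\DD(A_X)\subseteq M_X=M_X^\vee\subseteq\DD(A_X)^\vee$, which gives $\deg\Theta_X=p^{2\delta}$. Finally, $\DD(A_X)$ lies in $\{x\in M_X:Fx\in pM_X\}$, whose colength is the rank of $F$ modulo $p$.
\end{proof}

\begin{exa}[Fermat threefolds]\label{E:Fermat}
Let $q\ge4$ be a power of $p$, and let $X\subset\PP^4$ be given by $\sum x_i^{q+1}=0$. The general hyperplane section $x_4=tx_3$ is a Fermat surface, which is unirational \cite{Shioda}. These sections share a curve, so $X$ is rationally chain connected. By Mazur's theorem \cite[\S8]{BO}, the rank of $F$ on $M_X/pM_X$ is $h^3(X,\OO_X)=\binom q4$. Hence
\[
\deg\Theta_X\ge p^{2\binom q4}>1.
\]
Cheng \cite{Cheng} showed that $A_X$ is supersingular, so here $\ker\Theta_X$ is local-local.
\end{exa}

\begin{teo}[Geometric genus zero]\label{T:pg}
Assume that $X$ is uniruled and that $H^3(X,\OO_X)=0$. Then $(M_X,F/p)$ is a Dieudonn\'e module. The isogeny $A_X\to J^3_X$ defined by $\DD(A_X)\subseteq M_X$ is purely inseparable, and $\Theta_X$ descends to a principal polarization on $J^3_X$.
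\end{teo}

\begin{proof}
We use the de Rham--Witt complex \cite{Illusie}. Since $H^3(X,W\OO)=0$, the map $H^3(X,W\Omega^{\ge1})\to H^3_\cris(X/W)$ is surjective. So $F/p$ preserves $M_X$. By duality so does $p^2F^{-1}$, and $M_X$ is a Dieudonn\'e module. It is self-dual, so $\Theta_X$ descends to an isomorphism, which is a polarization by Theorem~\ref{T:pos}.

The isogeny is purely inseparable if $T_pA_X=M_X^{F=p^2}$. As \eqref{E:pbloch} is bijective, we must show that $H^3(X,\ZZ_p(2))$ surjects onto $M_X^{F=p^2}$. Consider the Nygaard complex
\[
\mathcal N=(pVW\OO\to VW\Omega^1\to W\Omega^2\to W\Omega^3),
\]
with its inclusion $i$ and its divided Frobenius $\varphi=F/p^2$ to $W\Omega^\bullet$. By \cite[Prop.~8.4]{BMS}, the group $H^3(X,\ZZ_p(2))$ surjects onto the kernel of
\[
\varphi-i:H^3(X,\mathcal N)\to H^3_\cris(X/W).
\]
The cone of $\varphi$ is quasi-isomorphic to $\Omega^3_X[-3]$, by \cite[I.3.21]{Illusie} and the Cartier isomorphism. Since $H^0(X,\Omega^3_X)=0$, the map $\varphi$ is surjective on $H^3$.

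Both groups are finitely generated and $\varphi$ is bijective after inverting $p$. So $\varphi$ maps torsion onto torsion. The same is then true of $\varphi-i$. Indeed, on the graded pieces of the $p$-adic filtrations of the torsion submodules, $\varphi$ has a semilinear section $s$, and $1-is$ is surjective by Lang's theorem.

Now let $x\in H^3_\cris(X/W)$ satisfy $Fx=p^2x$ modulo torsion, and choose $y$ with $\varphi y=x$. Then $F(iy)=p^2x$, so $(\varphi-i)y$ is torsion. After changing $y$ by a torsion class we have $(\varphi-i)y=0$, and $iy=x$ in $M_X$.
\end{proof}

\part{Inseparable covers and non-principal polarizations}\label{Part2}

In this part $k$ is uncountable, and all threefolds are unirational.

\section{Cyclic covers and the multiplicative part}

Let $L$ be a line bundle on a threefold $Y$, let $q$ be a power of $p$, and let $f\in H^0(Y,qL)$. We write
\[
\pi_f:Y_f=\{z^q=f\}\longrightarrow Y
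\]
for the associated cover in the total space of $L$. It is a finite flat homeomorphism of degree $q$. On cycles, $\pi_{f*}$ is injective, and both $\pi_{f*}\pi_f^*$ and $\pi_f^*\pi_{f*}$ are multiplication by $q$.

In this section $q=p$. The singular points of $Y_f$ lie over the zeros of $df\in H^0(Y,\Omega^1_Y\otimes pL)$.

\begin{dfn}[Admissible sections]
We call $f$ \emph{admissible} if, in formal coordinates at each zero of $df$, it is the sum of a $p$-th power and of $xy+w^2$ (for $p$ odd) or $xy+w^3$ (for $p=2$).
\end{dfn}

If the sections of $pL$ generate $3$-jets on an open set, then a general section is admissible on that set \cite[V.5.7]{Kol96}.

For admissible $f$, the singularities of $Y_f$ are formally of the form $xy+w^2+z^{2m+1}=0$, after renaming coordinates. Blowing up such a point produces an exceptional quadric cone $Q\subset\PP^3$ with conormal bundle $\OO_Q(1)$. At most one singular point remains, of the same form with $m-1$ in place of $m$. Iterating gives a threefold $X$ with a morphism $g:X\to Y$, which we call the \emph{resolved cover}. It is dominated by a Frobenius twist of $Y$, so it is unirational.

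\begin{lem}[A Lefschetz theorem]\label{L:lef}
Assume that $f$ is admissible and that
\begin{equation}\label{E:van}
H^i(Y,-jL)=0\qquad\text{for } i\le2\text{ and }1\le j\le p.
\end{equation}
Then $g^*:H^3_{\rm fl}(Y,\mu_{p^n})\to H^3_{\rm fl}(X,\mu_{p^n})$ is injective for all $n$.
\end{lem}

\begin{proof}
These groups are the \'etale hypercohomology of the complex $\mu=(\Gm\xrightarrow{p^n}\Gm)$, placed in degrees $0$ and $1$. We treat $\pi_f$ and each blow-up separately.

\emph{Step 1: the finite cover.} Let $\mathcal G=\pi_{f*}\Gm/\Gm$ and $\partial=\partial/\partial z$. There is an exact sequence of \'etale sheaves (compare \cite{Yuan})
\[
0\to\mathcal G\xrightarrow{\ u\,\mapsto\,\partial u/u\ }\pi_{f*}\Omega^1_{Y_f/Y}\xrightarrow{\ b\,\mapsto\,\partial^{p-1}b+b^p\ }\OO_Y(-pL)\to0 .
\]
Exactness in the middle is Cartier descent, since $\partial^{p-1}b+b^p$ is the $p$-curvature of $\partial+b$. The last map is surjective because it sends $az^{p-1}$ to $-a+f^{p-1}a^p$, a separable polynomial in $a$.

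The middle term is $\bigoplus_{j=1}^p\OO_Y(-jL)$. So \eqref{E:van} gives $H^i(Y,\mathcal G)=0$ for $i\le2$. Hence the cone of $\mu_Y\to\pi_{f*}\mu$ has no hypercohomology in degree $2$, and $\pi_f^*$ is injective in degree $3$.

\emph{Step 2: a blow-up.} Let $\sigma:V'\to V$ be one of the blow-ups, let $R$ be the strict local ring at its center, and let $Q_j$ be the thickenings of $Q$ in $V'_R$. We have $\Pic Q=\ZZ\cdot\OO_Q(1)$, and $H^i(Q,\OO_Q(j))=0$ for $i>0$ and $j\ge0$. Hence $\Pic V'_R=\ZZ\cdot Q$.

We claim that $H^2(V'_R,\Gm)$ has no torsion. The argument follows \cite[Lem.~3.3]{Brauer}. First, $H^2(Q,\Gm)=0$ by the Leray sequence for the minimal resolution of $Q$: this resolution is a rational surface, on which a ruling has degree $1$ on the exceptional curve. It follows that $H^2(Q_j,\Gm)=0$, and that $\Pic Q_{j+1}\to\Pic Q_j$ is surjective, for all $j$.

By Gabber's theorem \cite[Thm.~4.2.1]{CTS}, a torsion class on $V'_R$ comes from an Azumaya algebra. Its restrictions to the $Q_j$ are then the endomorphism algebras of a compatible system of vector bundles. By Grothendieck's existence theorem the algebra splits over $\widehat R$, and by Artin approximation it splits over $R$. This proves the claim.

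The ring $R$ is normal, so the cone of $\mu_V\to R\sigma_*\mu$ has no cohomology sheaves in degrees below $2$. It is supported at the center, and in degree $2$ it is $\ZZ/p^n$, generated by the class of $Q$. This class comes from $H^2(V',\mu)$. So $\sigma^*$ is injective in degree $3$.
\end{proof}

\begin{dfn}[Saturated threefolds]
A threefold $X$ is \emph{saturated} if the inclusion $T^\mu_pA_X\subseteq\Lambda_X$ of Theorem~\ref{T:cris} has torsion-free cokernel.
\end{dfn}

\begin{pro}\label{P:cover}
In the situation of Lemma~\ref{L:lef}, assume that $Y$ is saturated. Then $X$ is saturated, and $g^*:A_Y\to A_X$ is an isogeny pulling $\Theta_X$ back to $p\,\Theta_Y$. Its kernel is killed by $p$ and has trivial multiplicative part.
\end{pro}

\begin{proof}
We have $g_*g^*=p$. For $\zeta\in\A^2(X)$, the class $g^*g_*\zeta-p\zeta$ vanishes in $\CH_1(Y_f)$, so it is supported on the exceptional locus. This locus is a union of rational surfaces, so its group $\CH_1$ is finitely generated. Since $\A^2(X)$ is divisible, $g^*g_*=p$. Thus $g^*$ is an isogeny with kernel killed by $p$. The statement on $\Theta$ was noted after Proposition~\ref{P:theta}.

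Suppose that $\chi\in H^3(Y,\ZZ_p(1))$ and that $g^*\chi$ is divisible by $p$ in $\Lambda_X$. For large $a$, the class $g^*(p^a\chi)$ is divisible by $p^{a+1}$ in $H^3(X,\ZZ_p(1))$. By Lemma~\ref{L:lef}, $p^a\chi$ vanishes in $H^3_{\rm fl}(Y,\mu_{p^{a+1}})$. So $\chi$ is divisible by $p$ in $\Lambda_Y$.

Therefore $g^*T^\mu_pA_Y$ is a saturated sublattice of $\Lambda_X$. It has finite index in $T^\mu_pA_X\subseteq\Lambda_X$, so the two are equal. This proves the remaining assertions.
\end{proof}

\section{Torsion cycles and specialization}

For $f\in H^0(Y,qL)$ and an open set $U\subseteq Y$, put
\[
N_U(f)=\{\zeta\in\A^2(Y)_{\rm tors}\ :\ \pi_f^*\zeta=0\text{ in }\CH_1(\pi_f^{-1}U)\}.
\]
The next lemma compares a very general cover with any given cover.

\begin{lem}[Pinching]\label{L:pinch}
Let $f_1\in H^0(Y,qM)$ be nonzero. Let $L=M+qR$, where $R$ is base-point free and $R-M$ is effective. Then $N_U(f)\subseteq N_U(f_1)$ for very general $f\in H^0(Y,qL)$.
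\end{lem}

\begin{proof}
Choose a nonzero $\alpha\in H^0(Y,R-M)$ and a general $\beta\in H^0(Y,R)$. Then $\beta$ and $f_1\alpha$ do not vanish on a common divisor. Set
\[
h=f_1\alpha^q+\beta^q,\qquad f_0=f_1h^q\in H^0(Y,qL).
\]
The map $z\mapsto hz$ is a finite homeomorphism $\nu:Y_{f_1}\to Y_{f_0}$ over $Y$, and it is an isomorphism where $h\ne0$.

On a prime divisor $D$ where $h$ vanishes, $f_1=-(\beta/\alpha)^q$ is a $q$-th power. So the reduced preimages of $D$ in both covers are birational to $D$. Thus $\nu$ maps every integral surface birationally onto its image. It follows that $\nu_*$, which is injective on $1$-cycles, maps the rationally trivial $1$-cycles onto the rationally trivial $1$-cycles. The same holds over $U$. So $\nu_*$ is injective on $\CH_1$ over $U$. Since $\nu_*\pi_{f_1}^*=\pi_{f_0}^*$, we get $N_U(f_0)=N_U(f_1)$.

The group $\A^2(Y)_{\rm tors}$ is countable. So it and all the data above are defined over a countable algebraically closed field $k_0\subset k$. Let $f$ be generic over $k_0$. The covers form a flat family over $H^0(Y,qL)$. If $\pi_f^*\zeta$ vanishes over $U$, it does so over a finite extension of $k_0(f)$. By specialization \cite[\S20.3]{Fulton}, $\pi_{f_0}^*\zeta$ also vanishes over $U$. Hence $N_U(f)\subseteq N_U(f_0)$.
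\end{proof}

Suppose now that $q\ge p$, and that $f\in H^0(Y,qL)$ is admissible as a section of the $p$-th power of $(q/p)L$. Let $g:X\to Y$ be the resolved cover $z^p=f$. Let $f'\in H^0(X,(q/p)g^*L)$ be the tautological $p$-th root of $f$. It defines a cover $X_{f'}\to X$ of degree $q/p$.

\begin{lem}\label{L:tower}
If $\zeta\in\A^2(Y)_{\rm tors}$ and $g^*\zeta\in N_{g^{-1}U}(f')$, then $\zeta\in N_U(f)$. In particular, the kernel of $g^*$ on $\A^2(Y)$ is contained in $N_U(f)$.
\end{lem}

\begin{proof}
The natural map $X_{f'}\to Y_f$ is proper, and it is an isomorphism away from the finitely many zeros of $df$. Represent $\zeta$ by a cycle avoiding these points. Then $\pi_{f'}^*g^*\zeta$ pushes forward to $\pi_f^*\zeta$.
\end{proof}

\section{Blow-ups along singular curves}

\subsection{The algebraic representative of a blow-up}

\begin{lem}\label{L:res}
Consider a singular point that is \'etale locally of the form $uv=G$, where $G$ is a reduced function on a smooth surface. It can be resolved by blow-ups centered over the point, in such a way that all exceptional divisors are rational.
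\end{lem}

\begin{proof}
This is the canonical resolution procedure for double covers \cite{Horikawa}. We blow up either a point of $\{u=v=0\}$ where $G$ has multiplicity at least $2$, or an exceptional curve in $\{u=v=0\}$ along which it has multiplicity at least $2$. The $u$- and $v$-charts are smooth. The other charts have the form $uv=G/e^2$, where $e$ is the equation of the exceptional curve. The new exceptional divisor is a quadric of rank at least $2$, or a family of split conics over a rational curve. So its components are rational.

After each point blow-up, blow up the exceptional curve until $G$ is reduced again. By embedded resolution of curves, finitely many such steps make $\{G=0\}$ nodal. One more blow-up at each node makes it smooth.
\end{proof}

Let $\Gamma\subset Y$ be an integral curve with planar singularities, and let $C$ be its normalization. The singularities of $\Bl_\Gamma Y$ are as in Lemma~\ref{L:res}. We call the resulting threefold $\epsilon:Y'\to Y$ the \emph{resolved blow-up}. For $c\in C$ over a smooth point of $\Gamma$, let $F_c\subset Y'$ be the exceptional fiber.

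\begin{lem}\label{L:blow}
The maps $\epsilon^*$ and $c\mapsto F_c$ induce an isomorphism
\[
(A_Y,\Theta_Y)\times(J_C,\theta_C)\cong(A_{Y'},\Theta_{Y'}).
\]
If $Y$ is saturated, then so is $Y'$.
\end{lem}

\begin{proof}
Let $(C,Z)$ be the closure of the family of the $F_c$. We have $\epsilon_*\epsilon^*=1$ and $\epsilon_*\psi_Z=0$. By adjunction $\rho_Z\epsilon^*=0$. The usual computation over the smooth locus of $\Gamma$ gives $Z^*F_c=-c$, so $\rho_Z\psi_Z=-1$. Thus $(\epsilon^*,\psi_Z)$ has the left inverse $(\epsilon_*,-\rho_Z)$. It respects the polarizations by \eqref{E:theta}.

For $\zeta\in\A^2(Y')$, the class $\zeta-\epsilon^*\epsilon_*\zeta$ is supported on $\epsilon^{-1}\Gamma$. Modulo the classes $F_c-F_{c'}$, the group $\CH_1(\epsilon^{-1}\Gamma)$ is finitely generated. So the cokernel of $(\epsilon^*,\psi_Z)$ on points is finitely generated and divisible, hence zero.

Finally, the left inverse is induced by integral correspondences. It therefore maps $\Lambda_{Y'}$ to $\Lambda_Y\oplus H^1(C,\ZZ_p)$, which gives the last assertion.
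\end{proof}

\subsection{A cover that detects torsion cycles}\label{SS:constr}
Fix $n\ge1$. Let $B$ be a smooth connected curve in a smooth projective rational surface $S$, with equation $b$. Let $\gamma:C\to B$ be a morphism of degree $p^{2n}$ from a smooth projective connected curve. Put $P=S\times\PP^1$.

Take $H_S$ sufficiently ample on $S$, and choose a very ample line bundle on $C$ whose norm is $(B+p^{2n}H_S)|_B$. A general pencil of its sections, together with $\gamma$, maps $C$ birationally onto a curve $\Gamma\subset B\times\PP^1$. The equation of $\Gamma$ lifts to a section $h$ of $(B+p^{2n}H_S)\boxtimes\OO(p^{2n})$ on $P$. So $\Gamma=\{b=h=0\}$.

On $P'=\Bl_\Gamma P$, divide $b$ and $h$ by the equation of the exceptional divisor. This gives sections $s$ and $t$ with disjoint zero divisors $\Sigma$ and $\Sigma^\infty$. The divisor $\Sigma$ maps isomorphically onto $B\times\PP^1$, so $P'$ is smooth along it. With $D$ the pull-back of $H_S\boxtimes\OO(1)$, we have $\Sigma^\infty=\Sigma+p^{2n}D$. For $q$ dividing $p^n$ it follows that
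\begin{equation}\label{E:gadget}
st^{q-1}\in H^0(P',qM),\qquad M=\Sigma+(q-1)\frac{p^{2n}}qD\equiv\Sigma\pmod q .
\end{equation}

Now let $Y\to P$ be a morphism from a threefold. Assume that the scheme-theoretic preimage of $\Gamma$ is an integral curve with planar singularities dominating $\Gamma$, and let $C'$ be its normalization. The resolved blow-up $Y'$ along this curve maps to $P'$. We keep the names $s$, $t$ and $\Sigma$ for the pull-backs.

\begin{lem}\label{L:detect}
Let $f\in H^0(Y',qL)$ be the product of $s$ and a section with no zero on $\Sigma$. Let $U\supseteq\Sigma$ be open. Then $N_U(f)\cap J_{C'}(k)$ lies in the kernel of the norm $J_{C'}(k)\to J_B(k)$.
\end{lem}

\begin{proof}
Near $\Sigma$, the equation $z=0$ defines a Cartier divisor $\Sigma_f\subset Y'_f$ mapping isomorphically onto $\Sigma$. Intersecting with it and pushing forward gives a homomorphism
\[
\CH_1(\pi_f^{-1}U)\to\CH_0(\Sigma_f)\to\Pic B .
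\]
The scheme $\pi_f^{-1}(F_c)\cap\Sigma_f\cong F_c\cap\Sigma$ is one reduced point. So $\pi_f^*F_c$ is sent to the image of $c$ in $B$, and the composite with $\pi_f^*$ is the norm on $J_{C'}(k)$.
\end{proof}

\section{Proofs of Theorems~\ref{T:2} and~\ref{T:3}}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:2}}
Choose $n\ge1$ with $n\ge n_i$ for all $i$. Let $\gamma_i:C_i^{(p^{n-n_i})}\to B_i$ be the relative Frobenius of degree $p^{2n}$. Realize the $B_i$ as disjoint smooth curves in a blow-up $S$ of $\PP^2$. The construction of \S\ref{SS:constr} gives $\Gamma_i\subset P=S\times\PP^1$, together with $P_i'$, $s_i$, $t_i$ and $\Sigma_i$.

We consider triples $(X,I,m)$. Here $X$ is a saturated unirational threefold with a morphism to $P$, the integer $m$ satisfies $0\le m\le n$, and
\[
\{i:n_i>m\}\subseteq I\subseteq\{i:n_i\ge m\}.
\]
Put $q=p^m$, and let $U\subseteq X$ be the complement of the preimages of the $B_i$ with $i\notin I$. We require the following.
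\begin{enumerate}
\item[(a)] $(A_X,\Theta_X)\cong\prod_{i\in I}(J_{C_i},p^{n_i-m}\theta_{C_i})$.
\item[(b)] For $i\in I$, the morphism $X\to P$ lifts to $P'_i$. For $i\notin I$, the preimage of $\Gamma_i$ is an integral curve with planar singularities, purely inseparable of degree $p^{n-m}$ over $\Gamma_i$.
\item[(c)] If $m\ge1$, there are $M\equiv\sum_{i\in I}\Sigma_i\pmod q$ and a nonzero $f\in H^0(X,qM)$ with $N_U(f)=0$.
\end{enumerate}
The triple $(P,\emptyset,n)$ qualifies, with $f=1$. We describe two operations on triples. Applying them in turn, we reach a triple with $I=\{1,\dots,r\}$ and $m=0$, for which (a) is the desired isomorphism.

\smallskip\noindent\emph{Enlarging $I$.} Suppose that $j\notin I$ and $n_j=m$. By (b), the preimage of $\Gamma_j$ has normalization $C_j$. Let $X'$ be the resolved blow-up along it. By Lemma~\ref{L:blow}, $X'$ is saturated and $(X',I\cup\{j\},m)$ satisfies (a) and (b).

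To check (c), let $U'$ be the new open set, and consider on $X'$ the sections
\[
f_1=f\,s_j^q,\qquad f_2=s_jt_j^{q-1}\prod_{i\in I}s_i^q .
\]
By \eqref{E:gadget}, both are sections of $q$-th powers of line bundles congruent to $\Sigma_j+\sum_{i\in I}\Sigma_i$ modulo $q$.

Over $U$ the cover defined by $f_1$ is the one defined by $f$, and the classes in $J_{C_j}(k)$ vanish on $U$. So $N_{U'}(f_1)\subseteq J_{C_j}(k)$. On the other hand $C_j\to B_j$ is purely inseparable, so its norm is injective on points. Lemma~\ref{L:detect} then gives $N_{U'}(f_2)\cap J_{C_j}(k)=0$.

Apply Lemma~\ref{L:pinch} to both sections, with one sufficiently ample $L$ in the given congruence class. A very general $f_3\in H^0(X',qL)$ satisfies $N_{U'}(f_3)\subseteq N_{U'}(f_1)\cap N_{U'}(f_2)=0$.

\smallskip\noindent\emph{Decreasing $m$.} Suppose that $m\ge1$ and $I=\{i:n_i\ge m\}$. Take $L=M+qaH$ with $H$ ample and $a\gg0$, and replace $f$ by a very general section of $qL$. By Lemma~\ref{L:pinch} we still have $N_U(f)=0$. The section $f$ is admissible, and $(q/p)L$ satisfies \eqref{E:van} by Serre duality and vanishing. Let $g:X'\to X$ be the resolved cover $z^p=f$.

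By Proposition~\ref{P:cover}, $X'$ is saturated and the kernel of the isogeny $g^*:A_X\to A_{X'}$ has no multiplicative part. By Lemma~\ref{L:tower} it has no nonzero points. As $A_X$ is ordinary, $g^*$ is an isomorphism. This gives (a) for $(X',I,m-1)$. Lemma~\ref{L:tower} also gives (c), with the section $f'$.

For (b), let $\Gamma\subset X$ be the preimage of $\Gamma_i$, where $i\notin I$. Since $f$ is general, $df$ has no zero on $\Gamma$, the restriction $f|_\Gamma$ is not generically a $p$-th power, and $df$ is nonzero on the tangent plane at each singular point of $\Gamma$. So $g^{-1}\Gamma=\{z^p=f|_\Gamma\}$ is integral, has planar singularities, and is purely inseparable of degree $p$ over $\Gamma$.

\smallskip
It remains to deduce the statement on kernels. If $A_X$ is ordinary, then $\ker\Theta_X$ is a self-dual group scheme of $p$-power order with no local-local part. So it has the form $G\times G^D$. Conversely, taking the $C_i$ to be ordinary elliptic curves realizes $G=\prod\ZZ/p^{n_i}$. \qed

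\subsection{Proof of Theorem~\ref{T:3}}
This time we arrange for exactly one subgroup of order $p$ to be killed in the cover.

\smallskip\noindent\emph{Step 1: a curve of genus $2$.} We glue two elliptic curves, as in \cite{FK}. Let $E$ and $E'$ be non-isogenous ordinary elliptic curves. Both $E[p^2]$ and $E'[p^2]$ are isomorphic to $\ZZ/p^2\times\mu_{p^2}$, so there is an anti-isometry between them. The quotient $J$ of $E\times E'$ by its graph has a principal polarization that pulls back to $p^2$ times the product polarization \cite[\S23]{Mumford}.

The curves $E$ and $E'$ embed in $J$, and they meet in $E[p^2]=E'[p^2]$. They are the only elliptic subgroups of $J$, and both have degree $p^2$. So $J$ is indecomposable, and hence is the Jacobian of a smooth curve $C$. Dualizing the inclusion of $E$ gives a morphism $\gamma:C\to E$ of degree $p^2$, such that $\gamma^*$ is the inclusion and $\ker\gamma_*=E'$.

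Apply \S\ref{SS:constr} with $n=1$ and $B=E\subset S=\PP^2$. Let $Y$ be the resolved blow-up of $P$ along $\Gamma$. By Lemma~\ref{L:blow}, $Y$ is saturated and $A_Y=J$. Let $\Sigma_e$, for $e\in E$, be the rulings of $\Sigma\cong E\times\PP^1$. For general $e$, the total transform of $\{e\}\times\PP^1$ is the sum of $\Sigma_e$ and the fibers $F_c$ over $\gamma^*e$. These total transforms are all rationally equivalent, so
\begin{equation}\label{E:ruling}
\Sigma_e-\Sigma_{e_0}=-\gamma^*(e-e_0)\quad\text{in }J(k).
\end{equation}

\smallskip\noindent\emph{Step 2: contracting the rulings.} The section $t$ and the space $s\cdot H^0(P,p^2D)$ generate $\OO(\Sigma^\infty)$. They embed $P'\smallsetminus\Sigma$, and they send $\Sigma$ to a point. Together with $P'\to\PP^2$, they define a morphism that contracts the rulings and is an isomorphism outside $\Sigma$. The blow-ups resolving $P'$ take place away from $\Sigma$. So we obtain a contraction $\varphi:Y\to\bar Y$ with the same properties, where $\bar Y$ is projective. Let $H$ be the pull-back of a very ample line bundle on $\bar Y$.

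The conormal bundle of $\Sigma_e$ is $\OO\oplus\OO(p^2)$. By the theorem on formal functions, $R^i\varphi_*\mathcal L=0$ for $i>0$ whenever $\mathcal L$ is a line bundle of nonnegative degree on the rulings. For such $\mathcal L$,
\begin{equation}\label{E:serre}
H^i(Y,\mathcal L+aH)=0\qquad\text{for }i>0\text{ and }a\gg0 .
\end{equation}
Put $L=\Sigma^\infty+paH$ with $a\gg0$. It has degree $0$ on the rulings. Since $K_Y\cdot\Sigma_e=p^2-2\ge0$, condition \eqref{E:van} follows from \eqref{E:serre} and Serre duality.

\smallskip\noindent\emph{Step 3: a general $f\in H^0(Y,pL)$ is admissible.} Outside $\Sigma$ the sections of $pL$ generate $3$-jets. By \eqref{E:serre}, restriction to $\Sigma$ is surjective on the sections of $pL$ and of $pL-\Sigma$.

So $f|_\Sigma$ is the pull-back of a general section $f_E$ of a line bundle of large degree on $E$. At each zero of $df_E$, the section $f_E$ is a $p$-th power plus $w^2$ (for $p$ odd) or $w^3$ (for $p=2$), in a suitable parameter $w$. Since $(pL-\Sigma)|_\Sigma$ is very ample, the normal derivative of $f$ has simple zeros on the rulings over these points. These are the only zeros of $df$ on $\Sigma$. At each of them $f=xy+f_E(w)$, where $x$ is an equation of $\Sigma$ and $(x,y,w)$ are coordinates. So $f$ is admissible.

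\smallskip\noindent\emph{Step 4: the kernel.} Take $f$ very general, and let $g:X\to Y$ be the resolved cover. Since $J$ is ordinary, Proposition~\ref{P:cover} gives $A_X=J/G$ for a subgroup $G\subseteq J[p](k)$. We claim that $G=E[p](k)$.

With $M$ as in \eqref{E:gadget} for $q=p$, we have $L=M+p(D+aH)$. The bundle $D+aH$ is base-point free, and $D+aH-M$ is effective for $a\gg0$ because $H$ is big. Lemmas~\ref{L:tower}, \ref{L:pinch} and~\ref{L:detect} give
\[
G\subseteq N_Y(f)\subseteq N_Y(st^{p-1})\subseteq(\ker\gamma_*)(k)=E'(k).
\]
So $G\subseteq E'[p](k)=E[p](k)$.

Conversely, $f$ is constant on each ruling. For $e$ outside the zeros of $df_E$, we therefore have $g^*\Sigma_e=p\,\Sigma'_e$, where $\Sigma'_e$ is the reduced preimage. The curves $\Sigma'_e$ form a family over the normalization $\widetilde E$ of $\{z^p=f_E\}$, and $\widetilde E\to E$ is the Frobenius. Choose $e$ and $e_0$ general subject to $e-e_0$ having order $p$. The corresponding divisor on $\widetilde E$ also has order $p$. So
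\[
g^*(\Sigma_e-\Sigma_{e_0})=p\,(\Sigma'_e-\Sigma'_{e_0})=0 .
\]
By \eqref{E:ruling}, $E[p](k)\subseteq G$. This proves the claim.

\smallskip\noindent\emph{Step 5: conclusion.} An abelian surface isogenous to $E\times E'$ has exactly two elliptic subgroups. The number of $k$-points in their intersection is unchanged by purely inseparable isogenies. For $J$ this number is $p^2$. For $A_X=J/G$ it is $p$, because $G$ has order $p$ and lies in $E\cap E'$. The dual isogeny $\widehat A_X\to\widehat J\cong J$ has kernel $\mu_p$, so it is purely inseparable, and the number for $\widehat A_X$ is $p^2$. Hence there is no purely inseparable isogeny from $A_X$ to $\widehat A_X$. \qed

\begin{thebibliography}{ACMV25}

\bibitem[ACMV17]{ACMV17} J.~D. Achter, S.~Casalaina-Martin, and C.~Vial, \emph{On descending cohomology geometrically}, Compos. Math. \textbf{153} (2017).

\bibitem[ACMV25]{ACMV} J.~D. Achter, S.~Casalaina-Martin, and C.~Vial, \emph{Decomposition of the diagonal, intermediate Jacobians, and universal codimension-2 cycles in positive characteristic}, Ast\'erisque \textbf{455} (2025); arXiv:2007.07470. Numbering follows the version dated March 19, 2025.

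\bibitem[Art74]{Artin} M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{7} (1974).

\bibitem[BL87]{BL} P.~Blass and J.~Lang, \emph{Zariski surfaces and differential equations in characteristic $p>0$}, Marcel Dekker, 1987.

\bibitem[BMS19]{BMS} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[BO78]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton Univ. Press, 1978.

\bibitem[BS83]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

\bibitem[BW20]{BW} O.~Benoist and O.~Wittenberg, \emph{The Clemens--Griffiths method over non-closed fields}, Algebr. Geom. \textbf{7} (2020).

\bibitem[CG72]{CG} C.~H. Clemens and P.~A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972).

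\bibitem[Che23]{Cheng} R.~Cheng, \emph{$q$-bic hypersurfaces and their Fano schemes}, arXiv:2307.06160.

\bibitem[CTS21]{CTS} J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[FK91]{FK} G.~Frey and E.~Kani, \emph{Curves of genus 2 covering elliptic curves and an arithmetical application}, Arithmetic algebraic geometry (Texel, 1989), Birkh\"auser, 1991.

\bibitem[Ful98]{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gro68]{Brauer} A.~Grothendieck, \emph{Le groupe de Brauer III}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Gro85]{Gros} M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).

\bibitem[GS88]{GS} M.~Gros and N.~Suwa, \emph{Application d'Abel--Jacobi $p$-adique et cycles alg\'ebriques}, Duke Math. J. \textbf{57} (1988).

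\bibitem[Hor75]{Horikawa} E.~Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. \textbf{31} (1975).

\bibitem[Ill79]{Illusie} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{12} (1979).

\bibitem[IR83]{IR} L.~Illusie and M.~Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES \textbf{57} (1983).

\bibitem[Kah21]{Kahn} B.~Kahn, \emph{On the universal regular homomorphism in codimension 2}, Ann. Inst. Fourier \textbf{71} (2021).

\bibitem[KM74]{KM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974).

\bibitem[Kol95]{Kol95} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

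\bibitem[Mum70]{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Mur85]{Murre} J.~P. Murre, \emph{Applications of algebraic $K$-theory to the theory of algebraic cycles}, Algebraic geometry (Sitges, 1983), Lecture Notes in Math. 1124, Springer, 1985.

\bibitem[Shi74]{Shioda} T.~Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. \textbf{211} (1974).

\bibitem[Voi15]{Voisin} C.~Voisin, \emph{Unirational threefolds with no universal codimension 2 cycle}, Invent. Math. \textbf{201} (2015).

\end{thebibliography}

\end{document}
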